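\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Decay rate of damped strings]
{Spectrum and decay rate of damped strings with non-Lipschitz densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The damped string equation
$$\rho(x)u_{tt}+2a(x)u_t=u_{xx},\qquad u(0,t)=u(1,t)=0,$$
generates a semigroup in the energy space. For smooth densities $\rho$
the growth bound of this semigroup equals the spectral abscissa of its
generator.

It is shown that the equality fails for rough densities, and that
Lipschitz continuity is the exact threshold among moduli of continuity.
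Let $\Omega$ be a modulus with $\Omega(h)/h\to\infty$ as $h\to0$, and let
$a\geq0$, $a\not\equiv0$, be a continuous damping that vanishes at some
point. Then there is a density with modulus $\Omega$, arbitrarily close
to $1$ and smooth outside two points, such that all eigenvalues lie in a
half-plane $\re\lambda\leq-\eta<0$, while the semigroup has norm $1$ at
all times. If $a$ is allowed to change sign, a stable spectrum may
coexist with exponentially growing solutions. A similar result is
obtained for a string damped at one end. In the opposite direction, the
equality is proved for a class of densities that contains all functions
of bounded variation and some nowhere differentiable ones.
\end{abstract}
\maketitle

{\it Keywords}: damped string, Dirac operators, spectral abscissa, growth
bound, Riesz bases

{\it MSC:} 35L05, 47D06, 34L40, 93D20.\vspace{5mm}

{\em CONTENT}

\begin{enumerate}
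\item[1.]{Introduction}
\item[2.]{Technical preliminaries; reduction to a Dirac system}
\item[3.]{Densities for which the spectrum determines the decay rate}
\item[4.]{Dirac operators as high frequency limits of strings}
\item[5.]{Potentials with long delay and no resonances in a strip}
\item[6.]{Localization of the spectrum of the model problem}
\item[7.]{Strings with a spectral gap and no uniform decay}
\item[8.]{Miscellaneous; boundary damping and Riesz bases}
\end{enumerate}

\section{Introduction}

A basic question of linear stability theory is whether the spectrum of a
generator $A$ determines the growth of the semigroup $e^{tA}$, that is,
whether the numbers
$$
s=\sup\{\re\lambda:\ \lambda\in Sp\,(A)\},\qquad
\omega=\lim_{t\to\infty}t^{-1}\log\|e^{tA}\|
$$
coincide. One always has $s\leq\omega$. J. Zabczyk \cite{Z} used Jordan
blocks of growing size to construct a semigroup in a Hilbert space with
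$s<\omega$. M. Renardy \cite{R94} found the same phenomenon for a
hyperbolic equation in two space variables, and G. Lebeau \cite{Le} for
the damped wave equation on a surface.

In one space variable the known results are positive. For hyperbolic
systems with smooth speeds they go back to A. F. Neves, H. de S. Ribeiro
and O. Lopes \cite{NRL}; see also \cite{Li}. For the damped string
\begin{equation}\label{i1}
\rho(x)u_{tt}+2a(x)u_t=u_{xx},\qquad u(0,t)=u(1,t)=0,
\end{equation}
S. Cox and E. Zuazua \cite{CZ94} proved that $s=\omega$ if $\rho=1$ and
$a\geq0$ has bounded variation. In \cite{CZ95} they treated a string of
variable, sufficiently smooth density that is damped at one end. An
abstract theorem of Renardy \cite{R93} gives $s=\omega$ for (\ref{i1})
whenever the number of natural frequencies in an interval of unit length
stays bounded.

The regularity of $\rho$ matters because (\ref{i1}) is equivalent to a
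Dirac system whose potential contains $\rho'/\rho$. P. Djakov and
B. Mityagin \cite{DM} proved that a Dirac operator with an $L^2$
potential and regular boundary conditions has a Riesz basis of spectral
projections of bounded dimension. Their result was extended to $L^1$
potentials in \cite{SS,LM}, and more singular potentials are studied in
\cite{MS}. Such a basis forces $s=\omega$ (see Section 8).

Rough densities are known to produce new effects. M. Avellaneda,
C. Bardos and J. Rauch \cite{ABR} observed that rapid oscillations of
$\rho$ localize waves, and C. Castro and E. Zuazua \cite{CaZ} constructed
H\"older continuous densities for which observability fails; see
\cite{FZ} for the borderline classes. These constructions rest on
strongly localized modes. They do not keep the spectrum of the damped
string away from the imaginary axis, so they do not separate $s$ from
$\omega$. As far as we know, it has remained open whether $s=\omega$ for
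every string (\ref{i1}) whose density is bounded above and below, or even
for every H\"older continuous density.

We show that the answer is negative, and we find the threshold. Let
$a\geq0$, $a\not\equiv0$, be any continuous damping that vanishes
somewhere, for instance $a(x)=x$. Then every class of densities defined
by a modulus of continuity weaker than the Lipschitz one contains a
density with
$$
s<0\qquad\text{and}\qquad\|e^{tA}\|=1\quad\text{for all }t\geq0
$$
(Theorem \ref{main} and Corollary \ref{cor1}). For the dampings
$a-\delta$ with small $\delta>0$ one even gets $s<0<\omega$. For
Lipschitz densities, and for many others, $s=\omega$ (Theorem \ref{pos}).

Theorem \ref{pos}(b) rests on the key observation of \cite{DM}. In the
eigenbasis of the free operator, the matrix of a Dirac potential depends
only on the sum $j+k$ of the indices. Hence, near the frequency $n$, the
operator feels essentially only those Fourier coefficients of the
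potential whose indices are close to $2n$. In \cite{DM} these coefficients
form the tail of an $\ell^2$ sequence, so the operator is asymptotically
free. In Section 3 we use the Hilbert--Schmidt estimate of \cite{DM} in a
case where they do not tend to zero. In Section 4 a similar effect appears
through averaging: as soon as $\rho$ is not required to be Lipschitz, these
coefficients can be prescribed at will, so an \emph{arbitrary} Dirac
potential can be planted at a high frequency of the string. Sections 5
and 6 construct a potential that holds a wave for a long time but creates
no slowly decaying eigenfunction. The tools there are Krein's inverse
theorem and one-dimensional homogenization. In Section 7 infinitely many
such potentials are planted at widely separated frequencies. Superposing
resonant oscillations on separated scales is a device that we take from
\cite{CDS,CaZ}; the new point is the control of the whole spectrum.
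Section 8 deals with a string damped at one end.

\section{Technical preliminaries; reduction to a Dirac system}

1. {\em The semigroup.}

A {\em density} is a measurable function $\rho$ on $[0,1]$ bounded above
and below by positive constants, and a {\em damping} is a bounded real
function $a$. We equip $X=H_0^1(0,1)\times L^2(0,1)$ with the norm
$\|(u,f)\|^2=\int_0^1(|u'|^2+\rho|f|^2)\,dx$. The generator of (\ref{i1})
is
$$
A=A(\rho,a):\ (u,f)\mapsto\bigl(f,\ \rho^{-1}(u''-2af)\bigr),
$$
with domain $(H^2\cap H_0^1)\times H_0^1$. We write $s(\rho,a)$ and
$\omega(\rho,a)$ for its spectral abscissa and growth bound.

The operator $A(\rho,0)$ is skew-adjoint with compact resolvent, and $A$
is a bounded perturbation of it. Since
$\re\langle A(u,f),(u,f)\rangle=-2\int a|f|^2$, the eigenvalues of $A$
satisfy $|\re\lambda|\leq2\|a/\rho\|_\infty$. They lie symmetrically with
respect to the real axis. They are the zeros of the entire function
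$\Delta(\lambda)=u(1)$, where $u$ is the solution of
\begin{equation}\label{p1}
u''=(\lambda^2\rho+2\lambda a)u
\end{equation}
with $u(0)=0$, $u'(0)=1$. We have $\Delta(0)=1$. If densities converge
uniformly, then the corresponding functions $\Delta$ converge locally
uniformly.

\begin{Lemma}\label{quasi}
Suppose that $\|U_k\|=1$, $\re\lambda_k=-a_0$ and
$\|(A-\lambda_k)U_k\|\to0$. Then $\|e^{tA}\|\geq e^{-a_0t}$ for all
$t\geq0$.
\end{Lemma}

\begin{proof}
The difference
$e^{tA}U_k-e^{t\lambda_k}U_k
=\int_0^te^{(t-r)\lambda_k}e^{rA}(A-\lambda_k)U_k\,dr$ tends to zero.
\end{proof}

A {\em modulus} is a positive nondecreasing function $\Omega$ on $(0,1]$
with $\Omega(0+)=0$. We set
$$
\|f\|_\Omega=\|f\|_\infty+\sup_{x\neq x'}
\frac{|f(x)-f(x')|}{\Omega(|x-x'|)}.
$$
In Sections 4, 7 and 8 we fix a modulus such that
\begin{equation}\label{p2}
\Omega(h)/h\to\infty\quad\text{as}\quad h\to0.
\end{equation}

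2. {\em The Dirac system of a string.}

Let $\rho$ be smooth. Put $\gamma=\sqrt\rho$, $q=-\rho'/(4\rho)$ and
$\lambda=-iz$, so that $\re\lambda=\im z$. For $z\neq0$ the substitution
$$
w_1=\gamma^{-1/2}(u'+iz\gamma u),\qquad w_2=\gamma^{-1/2}(u'-iz\gamma u)
$$
transforms (\ref{p1}) into
\begin{equation}\label{p3}
\begin{aligned}
w_1'&=(iz\gamma-a/\gamma)\,w_1+(q+a/\gamma)\,w_2,\\
w_2'&=-(iz\gamma-a/\gamma)\,w_2+(q-a/\gamma)\,w_1.
\end{aligned}
\end{equation}
The condition $u(x)=0$ becomes $w_1(x)=w_2(x)$, and
\begin{equation}\label{p4}
|u'|^2+\rho|zu|^2=\tfrac12\gamma|w|^2,\qquad|w|^2=|w_1|^2+|w_2|^2.
\end{equation}

3. {\em Averaging.}

We use the following classical fact (compare \cite{O}).

\begin{Lemma}\label{aver}
Let $B_n,B$ be matrix functions in $L^1(0,L)$ with
$\sup_n\|B_n\|_{L^1}<\infty$. Suppose that $Q_n(y)=\int_0^y(B_n-B)$ tends
to zero uniformly. Then the solutions of $v_n'=B_nv_n$ converge uniformly
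to the solution of $v'=Bv$ with the same initial value.
\end{Lemma}

\begin{proof}
By the Gronwall inequality, the $v_n$ are uniformly bounded. Integration
by parts gives
$$
v_n(y)=v(0)+\int_0^yBv_n+Q_n(y)v_n(y)-\int_0^yQ_nB_nv_n.
$$
The last two terms tend to zero uniformly, and a second application of
the Gronwall inequality finishes the proof.
\end{proof}

4. {\em The model system.}

For a real continuous function $\alpha$, a complex potential $c\in L^1$
and $\mu\in\mathbb C$, consider
\begin{equation}\label{M}
v_1'=(i\mu-\alpha)v_1+cv_2,\qquad v_2'=-(i\mu-\alpha)v_2+\bar cv_1.
\end{equation}
Its solutions satisfy
\begin{equation}\label{E}
\bigl(|v_2|^2-|v_1|^2\bigr)'=2(\im\mu+\alpha)|v|^2.
\end{equation}
The transfer matrix across an interval $J$ has norm at most
$\exp\int_J(|\im\mu+\alpha|+|c|)$. By the Duhamel formula, it therefore
depends continuously on $c\in L^1$, uniformly in every horizontal strip
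of the $\mu$-plane.

We write $\theta=v_1/v_2$. If $c=0$ on $J$, then the transfer matrix is
diagonal, and
\begin{equation}\label{free}
\text{crossing $J$ multiplies $|\theta|$ by}\quad
\exp\Bigl(-2\int_J(\im\mu+\alpha)\Bigr).
\end{equation}

\begin{Lemma}\label{transp}
Let $c\in L^1(J)$. The difference between the transfer matrices of
(\ref{M}) with potentials $c$ and $0$ tends to zero as
$|\re\mu|\to\infty$, uniformly for $\im\mu$ in a bounded set and $\alpha$
in a compact subset of $C(J)$.
\end{Lemma}

\begin{proof}
It is enough to consider sequences along which $\im\mu$ and $\alpha$
converge. Multiply $v_1$ by $e^{-iy\re\mu}$ and $v_2$ by $e^{iy\re\mu}$.
The off-diagonal coefficients become $ce^{-2iy\re\mu}$ and its conjugate.
Now apply the Riemann--Lebesgue lemma and Lemma \ref{aver}.
\end{proof}

We also need the description of all Jost functions of compactly supported
potentials. It goes back to M. G. Krein \cite{K} (see also \cite{De}); for
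the form below see \cite[Theorem 1.1]{KM}.

\begin{Theorem}\label{krein}
Let $f\in L^2(0,\ell)$ with $\sup\operatorname{supp}f=\ell$, and suppose
that
$$F(\mu)=1+\int_0^\ell f(t)e^{2i\mu t}\,dt$$
has no zeros in $\im\mu\geq0$. Then there is $c\in L^2(0,\ell)$ such that
the solution $\varphi$ of (\ref{M}) with $\alpha=0$ and
$\varphi(0)=(1,1)$ satisfies $\varphi_2(\ell,\mu)=e^{-i\mu\ell}F(\mu)$.
\end{Theorem}

Here $e^{i\mu\ell}\varphi_2(\ell,\mu)$ is the Wronskian of $\varphi$ and
the Jost solution, which equals $(e^{i\mu y},0)$ for $y\geq\ell$.

\section{Densities for which the spectrum determines the decay rate}

1. The eigenvalues of $A(\rho,0)$ are simple. We write them as $-iz$ and
call the real numbers $z$ the {\em frequencies} of the string. Let
$D(\rho)$ be the supremum of the number of frequencies in an open interval
of length $1$. The next lemma is a special case of Renardy's theorem
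\cite{R93}; we include a short proof.

\begin{Lemma}\label{ren}
If $D(\rho)<\infty$, then $s(\rho,a)=\omega(\rho,a)$ for every damping
$a$.
\end{Lemma}

\begin{proof}
Let $A_0=A(\rho,0)$ and $r=1+2\|A-A_0\|$. For real $\xi$ put
$R_\xi=(r+i\xi-A)^{-1}$. The Hilbert--Schmidt norms satisfy
$$
\|R_\xi\|_{HS}\leq2\|(r+i\xi-A_0)^{-1}\|_{HS}\leq C,
$$
where $C$ does not depend on $\xi$ because $D(\rho)<\infty$. Hence the
regularized determinants $d_\xi(\zeta)=\det_2(I-\zeta R_\xi)$ satisfy
$|d_\xi(\zeta)|\leq\exp(C^2|\zeta|^2/2)$ and form a normal family. They
equal $1$ at $\zeta=0$ and have no zeros in the half-plane
$\re\zeta<r-s$, where $s=s(\rho,a)$.

Let $s<\sigma<r$. By the Hurwitz theorem, $|d_\xi|$ is bounded below on
$[0,r-\sigma]$, uniformly in $\xi$. Carleman's inequality
\cite[Section XI.6]{DS},
$$
|d_\xi(\zeta)|\,\|(I-\zeta R_\xi)^{-1}\|\leq
\exp\tfrac12\bigl(1+|\zeta|^2\|R_\xi\|_{HS}^2\bigr),
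$$
shows that $(r+i\xi-\zeta-A)^{-1}=(I-\zeta R_\xi)^{-1}R_\xi$ is uniformly
bounded for these $\zeta$. So the resolvent of $A$ is bounded in
$\re\lambda\geq\sigma$, and $\omega(\rho,a)\leq\sigma$ by the
Gearhart--Pr\"uss theorem \cite{P}.
\end{proof}

2. Let $y=\int_0^x\sqrt\rho$ be the travel time; it runs over an interval
$[0,L]$. We regard $g=-\frac14\log\rho$ as a function of $y$ and set
$$
g_m=\frac1L\int_0^Lg(y)\cos\frac{\pi my}L\,dy,\qquad m\in\mathbb Z.
$$

\begin{Theorem}\label{pos}
Suppose that the density $\rho$ satisfies one of the following conditions:

(a) $\rho$ has bounded variation;

(b) there are constants $C_1$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{H}
\sum_{|m-j|\leq M}m^2g_m^2\leq C_1M^\kappa\quad
\text{for all }j\in\mathbb Z,\ M\geq1.
\end{equation}
Then $s(\rho,a)=\omega(\rho,a)$ for every damping $a$.
\end{Theorem}

Condition (b) holds, for example, if $g$ is a constant plus the nowhere
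differentiable function $\sum_k2^{-k}\cos(2^k\pi y/L)$.

\begin{proof}
By Lemma \ref{ren} it suffices to bound $D(\rho)$. In the variable $y$ the
frequencies are determined by the problem
$$
u_y=e^{2g}p,\qquad p_y=-z^2e^{-2g}u,\qquad u(0)=u(L)=0.
$$
The Fej\'er means of the cosine series of $g$ converge to $g$ boundedly
and almost everywhere, so their frequencies converge to those of $g$.
Passing to Fej\'er means increases neither the variation nor the numbers
$|g_m|$. Hence we may assume that $g$ is smooth, provided our bound
depends only on $L$ and on $\operatorname{Var}g$ or $C_1,\kappa$. Then
(\ref{p3}) with $a=0$ reads
\begin{equation}\label{3.2}
w_1'=izw_1+g'w_2,\qquad w_2'=-izw_2+g'w_1,
\end{equation}
with $w_1=w_2$ at $y=0$ and $y=L$.

(a) For real $z$ and $w(0)=(1,1)$ we have $w_2=\bar w_1$, and
$\vartheta=\arg w_1$ solves $\vartheta'=z-g'\sin2\vartheta$,
$\vartheta(0)=0$. Thus $\vartheta(L,z)$ is strictly increasing in $z$ and
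differs from $zL$ by at most $\operatorname{Var}g$. At a frequency it
belongs to $\pi\mathbb Z$. Therefore
$D(\rho)\leq1+(L+2\operatorname{Var}g)/\pi$.

(b) We follow \cite[Sections 4 and 5]{DM}. Problem (\ref{3.2}) is the
eigenvalue problem for the self-adjoint Dirac operator $\mathcal L^0+V$,
where
$$
\mathcal L^0w=(-iw_1',\,iw_2'),\qquad Vw=(ig'w_2,\,-ig'w_1).
$$
The functions $e_k=(2L)^{-1/2}(e^{i\pi ky/L},e^{-i\pi ky/L})$,
$k\in\mathbb Z$, form an orthonormal basis, $\mathcal L^0e_k=(\pi k/L)e_k$,
and
$$
\langle Ve_k,e_j\rangle=\frac1L\int_0^Lg'\sin\frac{\pi(j+k)y}L\,dy
=-\frac\pi L\,(j+k)g_{j+k}.
$$
Let $z=\frac\pi L(\xi+iT)$ with $\xi\in\mathbb R$, $T\geq1$, and let $K$
be a square root of $(z-\mathcal L^0)^{-1}$ that is diagonal in this
basis. Then
$$
\|KVK\|_{HS}^2\leq2\sum_mm^2g_m^2\sum_{j+k=m}
\frac1{(T+|\xi-j|)(T+|\xi-k|)}.
$$
Fix $\kappa'\in(\kappa,1)$. If $j+k=m$, then the larger of $|\xi-j|$ and
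$|\xi-k|$ is at least $|\xi-m/2|$. So the inner sum does not exceed
$$
2(T+|\xi-m/2|)^{-\kappa'}\sum_j(T+|\xi-j|)^{\kappa'-2}
\leq CT^{\kappa'-1}(T+|\xi-m/2|)^{-\kappa'}.
$$
Splitting the range of $|\xi-m/2|$ at the points $2^\nu T$, $\nu\geq0$,
and using (\ref{H}), we obtain $\|KVK\|_{HS}^2\leq CT^{\kappa-1}$
uniformly in $\xi$.

Fix $T$ so that $\|KVK\|\leq1/2$. Then
$(z-\mathcal L^0-V)^{-1}=K(I-KVK)^{-1}K$, and the H\"older inequality for
Schatten norms gives
$$
\|(z-\mathcal L^0-V)^{-1}\|_{HS}\leq2\|K\|_{S_4}^2
=2\|(z-\mathcal L^0)^{-1}\|_{HS}\leq C.
$$
Each frequency within distance $1$ of $\re z$ contributes at least
$(1+(\im z)^2)^{-1}$ to the square of the left-hand side. This bounds
$D(\rho)$.
\end{proof}

\section{Dirac operators as high frequency limits of strings}

Let $\rho_0\in C^\infty[0,1]$ be a density and let $a\in C[0,1]$. Put
\begin{equation}\label{4.1}
Y(x)=\int_0^x\sqrt{\rho_0},\qquad L=Y(1),\qquad
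\alpha(Y(x))=\frac{a(x)}{\rho_0(x)}.
\end{equation}
Given $c\in C_0^\infty(0,L)$, we define the densities
\begin{equation}\label{4.2}
\rho_n=\rho_0\exp\Bigl(-\frac4n\im\bigl(c(Y)e^{2inY}\bigr)\Bigr),
\qquad n\in\mathbb N.
\end{equation}

\begin{Proposition}\label{plant}
(a) $\|\rho_n-\rho_0\|_\Omega\to0$.

(b) Let $n\to\infty$ along a subsequence, and let $z_n=\xi_n+\mu_n$, where
$\xi_n$ is real, $\xi_n\to+\infty$ and $\mu_n\to\mu$. Let $w^n$ be the
solution of (\ref{p3}) for $\rho_n,a,z_n$ with $w^n(0)=(1,1)$. If
$\xi_n=n$, then
\begin{equation}\label{4.3}
|w^n_j(x)|\to|v_j(Y(x))|,\qquad j=1,2,
\end{equation}
uniformly on $[0,1]$, where $v$ solves (\ref{M}) with $v(0)=(1,1)$. If
$|\xi_n-n|\to\infty$, then (\ref{4.3}) holds with $c$ replaced by $0$ in
(\ref{M}).
\end{Proposition}

\begin{proof}
(a) The function $\rho_n-\rho_0$ is $O(1/n)$ and its derivative is $O(1)$.
So its increments over intervals of length $h$ are at most
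$C\min(h,1/n)$. Since $\Omega$ is nondecreasing,
$\min(h,1/n)/\Omega(h)\leq\sup_{h'\leq1/n}h'/\Omega(h')$, which tends to
zero by (\ref{p2}).

(b) Let $\gamma_n=\sqrt{\rho_n}$, $q_n=-\rho_n'/(4\rho_n)$ and
$Y_n(x)=\int_0^x\gamma_n$. We have
$$
Y_n(x)-Y(x)=-\frac2n\im\int_0^{Y(x)}c(y)e^{2iny}\,dy+O(n^{-2})=O(n^{-2}).
$$
Differentiating (\ref{4.2}) and using this estimate, we get
\begin{equation}\label{4.4}
q_n=q_0+\gamma_0\bigl(c(Y)e^{2inY_n}+\overline{c(Y)}e^{-2inY_n}\bigr)
+O(1/n)
\end{equation}
uniformly in $x$.

If $f\in C[0,1]$ and $k_n$ are real with $|k_n|\to\infty$, then
\begin{equation}\label{4.5}
\int_0^xf\,e^{2ik_nY_n}\to0\quad\text{uniformly in }x.
\end{equation}
Indeed, $\gamma_n\to\gamma_0$ uniformly, so with an arbitrarily small
error we may replace $f$ by $f_1\gamma_n$, where $f_1\in C^1$ is fixed.
Since $\gamma_n=Y_n'$, one integration by parts gives (\ref{4.5}).

The functions $v_1^n=e^{-i\xi_nY_n}w_1^n$ and $v_2^n=e^{i\xi_nY_n}w_2^n$
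solve a system with the uniformly bounded matrix
$$
\begin{pmatrix}
i\mu_n\gamma_n-a/\gamma_n&(q_n+a/\gamma_n)e^{-2i\xi_nY_n}\\
(q_n-a/\gamma_n)e^{2i\xi_nY_n}&-i\mu_n\gamma_n+a/\gamma_n
\end{pmatrix}.
$$
The diagonal entries converge uniformly to $\pm\gamma_0(i\mu-\alpha(Y))$.
By (\ref{4.4}) and (\ref{4.5}), the primitives of the off-diagonal entries
converge uniformly. If $\xi_n=n$, the limits are the primitives of
$\gamma_0c(Y)$ and $\gamma_0\overline{c(Y)}$. If $|\xi_n-n|\to\infty$, the
limits are zero. Lemma \ref{aver} and the change of variable $y=Y(x)$
complete the proof.
\end{proof}

\section{Potentials with long delay and no resonances in a strip}

The potential constructed in this section will be called a {\em trap}. It
is essential that the number $\beta$ below does not depend on $\ell$.

\begin{Lemma}\label{trap}
For any $H\geq1$ and $T>0$ there is $\beta>0$ with the following property.
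Let $0<\ell\leq1/(4H)$, and let $b\in C[0,\ell]$ be real with
$|b|\leq\beta$. Then there is $c\in C_0^\infty(0,\ell)$ such that:

(a) the solution of (\ref{M}) with $\alpha=b$ and $v(0)=(1,1)$ satisfies
$v_2(\ell,\mu)\neq0$ for $\im\mu\geq-H$;

(b) the solution $\varphi$ of (\ref{M}) with $\alpha=0$, $\mu=0$ and
$\varphi(0)=(1,1)$ satisfies $\int_0^\ell|\varphi|^2>T|\varphi(\ell)|^2$.
\end{Lemma}

\begin{proof}
Fix an integer $N>4HT$ and put $\beta=5^{-N}H/2$. Let $\tau=\ell/N$, so
that $4H\tau\leq1$. In this proof $\|\cdot\|$ is the norm of
$L^2(0,\ell)$.

{\em Step 1: the Jost function.} Let
$$
m(\mu)=\frac1\tau\int_0^\tau e^{2i\mu t}\,dt,\qquad
G(\mu)=m(-2iH)-m(\mu),\qquad F=\Bigl(\frac{G}{m(-2iH)}\Bigr)^N.
$$
For $\im\mu\geq-H$ we have
\begin{equation}\label{5.1}
|G(\mu)|\geq\frac1\tau\int_0^\tau(e^{4Ht}-e^{2Ht})\,dt\geq H\tau.
\end{equation}
In the strip $|\im\mu|\leq H$ we have $|G'|\leq\tau e^{2H\tau}\leq2\tau$.
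Hence $|G(\bar\mu)-G(\mu)|\leq4H\tau$ there, and (\ref{5.1}) gives
\begin{equation}\label{5.2}
|F(\bar\mu)|\leq5^N|F(\mu)|,\qquad|\im\mu|\leq H.
\end{equation}
Further, $0<G(0)\leq4H\tau$, and the derivative of $t\mapsto G(it)$ at $0$
equals $\tau$. Therefore
\begin{equation}\label{5.3}
\frac d{dt}\log F(it)\Big|_{t=0}\geq\frac N{4H}.
\end{equation}

By the binomial formula, $F(\mu)=1+\int_0^\ell f(t)e^{2i\mu t}dt$, where
$f$ is a linear combination of the first $N$ convolution powers of the
indicator of $[0,\tau]$. In particular, $f$ is bounded and its support
ends at $\ell$. By (\ref{5.1}) and Theorem \ref{krein}, there is
$c\in L^2(0,\ell)$ such that the solution $\varphi(y,\mu)$ with $\alpha=0$,
$\varphi(0)=(1,1)$ satisfies $\varphi_2(\ell,\mu)=e^{-i\mu\ell}F(\mu)$. By
uniqueness, $\varphi_1(y,\mu)=\overline{\varphi_2(y,\bar\mu)}$. Thus
\begin{equation}\label{5.4}
|\varphi_2(\ell,\mu)|=e^{\ell\im\mu}|F(\mu)|,\qquad
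|\varphi_1(\ell,\mu)|=e^{-\ell\im\mu}|F(\bar\mu)|.
\end{equation}
We prove (a) and (b) for this $c$, and make it smooth at the end.

{\em Step 2: the delay.} By (\ref{E}) and (\ref{5.4}), for real $t$,
$$
2t\,\|\varphi(\cdot,it)\|^2=e^{2\ell t}F(it)^2-e^{-2\ell t}F(-it)^2.
$$
Divide by $2t$ and let $t\to0$. In view of (\ref{5.3}),
$$
\|\varphi(\cdot,0)\|^2\geq\frac N{2H}F(0)^2
=\frac N{4H}|\varphi(\ell,0)|^2>T|\varphi(\ell,0)|^2.
$$

{\em Step 3: variable damping.} For $0\leq t\leq1$ let $v=v^t$ be the
solution of (\ref{M}) with $\alpha=tb$ and $v(0)=(1,1)$. We claim that
$v_2(\ell,\mu)\neq0$ on the line $\im\mu=-H$. On this line (\ref{E}),
(\ref{5.2}) and (\ref{5.4}) give
\begin{equation}\label{5.5}
2H\|\varphi\|^2\leq|\varphi_1(\ell)|^2\leq4\cdot25^N|\varphi_2(\ell)|^2.
\end{equation}
Suppose that $v_2(\ell)=0$. Since $\beta\leq H/2$, (\ref{E}) gives
$|v_1(\ell)|^2\geq H\|v\|^2$. On the other hand,
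$$
(v_1\varphi_2-v_2\varphi_1)'=-tb\,(v_1\varphi_2+v_2\varphi_1),
$$
so $|v_1(\ell)\varphi_2(\ell)|\leq\beta\|v\|\,\|\varphi\|$. Together with
(\ref{5.5}), these inequalities give
$$
H\leq\beta^2\frac{\|\varphi\|^2}{|\varphi_2(\ell)|^2}
\leq\frac{2\cdot25^N\beta^2}H=\frac H2,
$$
which is absurd. This proves the claim.

By (\ref{E}), $v_2(\ell,\mu)\neq0$ for $\im\mu\geq H$, whatever the
potential. By Lemma \ref{transp}, there is $R$ such that $|v_2(\ell,\mu)|$
is bounded below for $|\im\mu|\leq H$, $|\re\mu|\geq R$, uniformly in $t$.
By the argument principle, the number of zeros of $v_2^t(\ell,\cdot)$ in
the rectangle $|\re\mu|\leq R$, $|\im\mu|\leq H$ does not depend on $t$.
For $t=0$ it is zero, by (\ref{5.1}). Hence for $t=1$ the function
$|v_2(\ell,\mu)|$ has a positive lower bound in the whole strip
$|\im\mu|\leq H$.

{\em Step 4: smoothing.} The solutions depend continuously on $c\in L^1$,
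uniformly in this strip. So the lower bound of Step 3 and the strict
inequality of Step 2 survive if $c$ is replaced by a sufficiently close
element of $C_0^\infty(0,\ell)$.
\end{proof}

\section{Localization of the spectrum of the model problem}

Lemma \ref{trap}(a) says that a trap has no slowly decaying modes as long
as the waves leaving it never return. In a string they do return. We
prevent this with a second potential, an {\em absorber}, which slows the
waves down at a place where the damping is large. If the trap is not at an
end of the string, a third potential, a {\em mirror}, plays the role of
the fixed end.

\begin{Proposition}\label{model}
Let $\alpha\in C[0,L]$ be real, $\eta\in\mathbb R$ and
$0\leq y_0<y_1<L$. Suppose that $\alpha(y_1)>\eta$ and
\begin{equation}\label{6.1}
\int_J(\alpha-\eta)\,dy>0
\end{equation}
for $J=[y_0,y_1]$, for $J=[y_1,L]$ and, if $y_0>0$, for $J=[0,y_0]$. Let
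$\Sigma=\{\mu:\ -\eta\leq\im\mu\leq C_0\}$, where $C_0$ is any constant.
Then for every $T>0$ and every sufficiently small $d>0$ there is
$c\in C_0^\infty(0,L)$, supported in the $d$-neighborhood of
$\{y_0,y_1\}$ and vanishing at $y_0$, such that:

(a) for every $\mu\in\Sigma$, the solution of (\ref{M}) with $v(0)=(1,1)$
satisfies $|v_1(L)|<|v_2(L)|$;

(b) the solution $\varphi$ of (\ref{M}) with $\alpha=0$, $\mu=0$ and
$\varphi(0)=(1,1)$ satisfies
$$
\int_{|y'-y_0|\leq d}|\varphi(y')|^2\,dy'\geq T|\varphi(y)|^2\qquad
\text{if }\ 0\leq y\leq y_1,\ \ |y-y_0|\geq d.
$$
\end{Proposition}

\begin{proof}
We take $d$ smaller than the lengths of the intervals $J$ in (\ref{6.1}).
The potential $c$ will vanish outside the three intervals described below.

{\em Step 1: the trap.} Let $H=1+|\alpha(y_0)-\eta|$, and take $\beta$
from Lemma \ref{trap}. Choose $\ell<\min(d,1/(4H))$ so that
$b=\alpha-\alpha(y_0)$ satisfies $|b|\leq\beta$ on $[y_0,y_0+\ell]$. On
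this interval let $c$ be the translate of the potential given by Lemma
\ref{trap}. Note that
$i\mu-\alpha=i(\mu+i\alpha(y_0))-b$, and that
$\im(\mu+i\alpha(y_0))\geq-H$ for $\mu\in\Sigma$. Hence $v_2(y_1)\neq0$
whenever $\mu\in\Sigma$ and $\theta(y_0)=1$.

By Lemma \ref{transp}, (\ref{free}) and (\ref{6.1}) for $[y_0,y_1]$, there
is $R$ such that
\begin{equation}\label{6.2}
\mu\in\Sigma,\quad|\re\mu|\geq R,\quad|\theta(y_0)|\leq1
\quad\Longrightarrow\quad|\theta(y_1)|<1.
\end{equation}
The set $\Sigma_R=\{\mu\in\Sigma:|\re\mu|\leq R\}$ is compact. So there
are $\delta>0$ and $B<\infty$ such that
\begin{equation}\label{6.3}
\mu\in\Sigma_R,\quad|\theta(y_0)-1|\leq\delta
\quad\Longrightarrow\quad|\theta(y_1)|\leq B.
\end{equation}

{\em Step 2: the mirror.} From now on $v(0)=(1,1)$. We arrange that
\begin{equation}\label{6.4}
|\theta(y_0)|\leq1\ \text{ for }\mu\in\Sigma,\qquad
|\theta(y_0)-1|\leq\delta\ \text{ for }\mu\in\Sigma_R,
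\end{equation}
and that (b) holds. If $y_0=0$, then $\theta(y_0)=1$, and (b) follows from
Lemma \ref{trap}(b), because $\varphi$ is constant on $[\ell,y_1]$.

Let $y_0>0$. On $(y_0-\sigma,y_0)$, $\sigma<d$, we take for $c$ a
nonnegative test function with integral $M$. By (\ref{free}) and
(\ref{6.1}), there is $r<1$ such that $|\theta(y_0-\sigma)|\leq r$ for all
$\mu\in\Sigma$ and all small $\sigma$.

If the terms containing $i\mu-\alpha$ are dropped from (\ref{M}), then
crossing the mirror multiplies $v_1+v_2$ by $e^M$ and $v_1-v_2$ by
$e^{-M}$. Fix $M$ so large that the corresponding map of $\theta$ sends
the disc $|\theta|\leq r$ into $|\theta-1|\leq\delta/2$. We also have
$\varphi=(1,1)$ to the left of the mirror and $\varphi(y_0)=e^M(1,1)$. So
(b) holds for $y\geq y_0+d$ by Lemma \ref{trap}(b), and it holds for
$y\leq y_0-d$ after we increase $M$ if necessary. The choice of $M$ does
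not depend on $\sigma$.

Now let $\sigma\to0$. For $\mu\in\Sigma_R$ the dropped coefficients have
$L^1$ norm $O(\sigma)$, which gives the second condition in (\ref{6.4}).
For arbitrary $\mu\in\Sigma$, normalize $v$ by $v_2(y_0-\sigma)=1$. Then
$|v_2|^2-|v_1|^2\geq1-r^2$ at $y_0-\sigma$, and $|v|\leq Ce^M$ on the
mirror. By (\ref{E}), $|v_2|^2-|v_1|^2$ changes by $O(\sigma)$ across the
mirror, uniformly in $\mu\in\Sigma$. This gives the first condition in
(\ref{6.4}). We fix a sufficiently small $\sigma$.

{\em Step 3: the absorber.} Choose $I=[y_1,y_2]$, $y_2<y_1+d$, so short
that $\alpha-\eta\geq\delta_1>0$ on $I$ and
$\int_{y_2}^L(\alpha-\eta)>0$. By (\ref{free}), assertion (a) will follow
if $|\theta(y_2)|<1$ for all $\mu\in\Sigma$.

If $|\re\mu|\geq R$, this holds for every choice of $c$ on $I$. Indeed,
$|\theta(y_1)|<1$ by (\ref{6.2}) and (\ref{6.4}), and $|v_2|^2-|v_1|^2$
increases on $I$ by (\ref{E}).

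If $\mu\in\Sigma_R$, then $|\theta(y_1)|\leq B$ by (\ref{6.3}) and
(\ref{6.4}). For a real test function $\psi$ on $(y_1,y_2)$ put
$$
\Lambda(y)=\frac1{2\pi}\int_0^{2\pi}e^{2\psi(y)\sin t}\,dt.
$$
Fix $\psi$ so large that $B\exp(-2\delta_1\int_I\Lambda)<1/2$. On $I$ let
$c=h_k'$, where $h_k(y)=\psi(y)\sin ky$. The functions
$P=e^{-h_k}(v_1+v_2)$ and $Q=e^{h_k}(v_1-v_2)$ satisfy
$$
P'=(i\mu-\alpha)e^{-2h_k}Q,\qquad Q'=(i\mu-\alpha)e^{2h_k}P.
$$
As $k\to\infty$, the bounded sequences $e^{2h_k}$ and $e^{-2h_k}$ both
converge weakly to $\Lambda$. Also, $h_k=0$ at the ends of $I$. By Lemma
\ref{aver}, applied along arbitrary convergent sequences of $\mu$, the
transfer matrix of (\ref{M}) across $I$ converges uniformly on $\Sigma_R$
to the diagonal matrix with entries
$\exp\bigl(\pm\int_I(i\mu-\alpha)\Lambda\bigr)$. This matrix multiplies
$|\theta|$ by at most $\exp(-2\delta_1\int_I\Lambda)$. Hence
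$|\theta(y_2)|<1$ on $\Sigma_R$ if $k$ is large.
\end{proof}

\section{Strings with a spectral gap and no uniform decay}

\begin{Theorem}\label{main}
Let $a\in C[0,1]$ be real, and let $x_0\in[0,1)$ and $\eta\in\mathbb R$
satisfy
\begin{equation}\label{7.1}
s(1,a)<-\eta,\qquad\int_{x_0}^1(a-\eta)\,dx>0,
\end{equation}
and also $\int_0^{x_0}(a-\eta)\,dx>0$ if $x_0>0$. Let $\Omega$ be a
modulus satisfying (\ref{p2}). Then for every $\varepsilon>0$ there is a
density $\rho$, infinitely differentiable outside two points, such that
$\|\rho-1\|_\Omega<\varepsilon$,
\begin{equation}\label{7.2}
s(\rho,a)\leq-\eta,\qquad\text{and}\qquad
\|e^{tA(\rho,a)}\|\geq e^{-a(x_0)t}\quad\text{for all }t\geq0.
\end{equation}
In particular, $s(\rho,a)<\omega(\rho,a)$ if $a(x_0)<\eta$.
\end{Theorem}

\begin{proof}
The $C^1$ function $\Psi(x)=\int_{x_0}^x(a-\eta)$ goes from $\Psi(x_0)=0$
to $\Psi(1)>0$. So there is $x_1\in(x_0,1)$ with $0<\Psi(x_1)<\Psi(1)$ and
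$\Psi'(x_1)>0$. Choose $\delta_0\in(0,1/2]$ such that every continuous
$\rho$ with $\|\rho-1\|_\infty<\delta_0$ satisfies
\begin{equation}\label{7.3}
a(x_1)>\eta\rho(x_1),\qquad
\int_J\bigl(a\rho^{-1/2}-\eta\rho^{1/2}\bigr)\,dx>0
\end{equation}
for $J=[x_0,x_1]$, for $J=[x_1,1]$ and, if $x_0>0$, for $J=[0,x_0]$.

Let $\mathcal U$ be the set of all $\rho\in C^\infty[0,1]$ such that
$\|\rho-1\|_\infty<\delta_0$, $\rho(x_0)=1$, and $A(\rho,a)$ has no
eigenvalue with $\re\lambda\geq-\eta$. By (\ref{7.1}), $1\in\mathcal U$.
Put $a_0=a(x_0)$.

\begin{Lemma}\label{step}
For any $\rho_0\in\mathcal U$ and $\epsilon>0$ there is
$\rho\in\mathcal U$ such that $\|\rho-\rho_0\|_\Omega<\epsilon$,
$\rho=\rho_0$ outside the $\epsilon$-neighborhood of $\{x_0,x_1\}$, and
\begin{equation}\label{7.4}
\|(A(\rho,a)-\lambda)U\|<\epsilon\|U\|
\end{equation}
for some $U$ in the domain and some $\lambda$ with $\re\lambda=-a_0$.
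\end{Lemma}

\begin{proof}
Define $Y,L,\alpha$ by (\ref{4.1}), and put $y_j=Y(x_j)$. By (\ref{7.3}),
the hypotheses of Proposition \ref{model} hold.

The function $\tilde a=a_0\rho_0$ agrees with $a$ at $x_0$. Choose
$\chi\in C^\infty[0,1]$, equal to $1$ near $x_0$, with support so small
that $|a-\tilde a|\leq\epsilon/16$ on it, that it lies to the left of
$x_1$, and that it does not contain $0$ unless $x_0=0$. Choose $T$ so that
$4\|\chi'\|_{L^2}T^{-1/2}\leq\epsilon/4$. Choose $d$ so small that
$\chi=1$ where $|Y-y_0|\leq d$, and that the $d$-neighborhood of
$\{y_0,y_1\}$ corresponds to a subset of the $\epsilon$-neighborhood of
$\{x_0,x_1\}$.

Take $c$ from Proposition \ref{model} with $C_0=4\|a\|_\infty+|\eta|$, and
define $\rho_n$ by (\ref{4.2}). We show that $\rho=\rho_n$ has the
required properties for all large $n$. In view of Proposition
\ref{plant}(a) and $c(y_0)=0$, only the location of the spectrum and
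(\ref{7.4}) need a proof.

{\em The spectrum.} Suppose that for infinitely many $n$ the operator
$A(\rho_n,a)$ has an eigenvalue $-iz_n$ with $\im z_n\geq-\eta$. Then
$z_n\in\Sigma$ for large $n$, and by symmetry we may assume that
$\re z_n\geq0$. After passing to a subsequence, one of three cases occurs.

(i) $z_n$ converges to a point $z$. Since $\rho_n\to\rho_0$ uniformly,
$-iz$ is an eigenvalue of $A(\rho_0,a)$. This contradicts
$\rho_0\in\mathcal U$.

(ii) $z_n-n$ converges to a point $\mu\in\Sigma$. We have
$w_1^n(1)=w_2^n(1)$, so Proposition \ref{plant}(b) with $\xi_n=n$ gives
$|v_1(L)|=|v_2(L)|$. This contradicts Proposition \ref{model}(a).

(iii) $\re z_n\to\infty$, $|\re z_n-n|\to\infty$ and
$\im z_n\to t\geq-\eta$. Proposition \ref{plant}(b) with $\xi_n=\re z_n$
gives $|v_1(L)|=|v_2(L)|$ for the potential $0$ and $\mu=it$. By
(\ref{free}), $\int_0^L(t+\alpha)=0$. This contradicts (\ref{6.1}).

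Hence $\rho_n\in\mathcal U$ for all large $n$.

{\em Proof of} (\ref{7.4}). Let $z_n=n-ia_0$ and
$\lambda_n=-iz_n=-a_0-in$. Let $u_n$ be the solution of (\ref{p1}) for
$\rho_n,\tilde a,\lambda_n$ that corresponds to $w^n(0)=(1,1)$. Then
$u_n(0)=0$. We apply Proposition \ref{plant}(b) to the damping $\tilde a$.
For this damping $\alpha\equiv a_0$, and $\mu=-ia_0$, so $i\mu-\alpha=0$.
Therefore $|w^n|\to|\varphi(Y)|$ uniformly, with $\varphi$ as in
Proposition \ref{model}(b).

The vector $U_n=(\chi u_n,\lambda_n\chi u_n)$ belongs to the domain, and
$$
(A(\rho_n,a)-\lambda_n)U_n=\Bigl(0,\ \frac{2\chi'u_n'+\chi''u_n
+2(\tilde a-a)\lambda_n\chi u_n}{\rho_n}\Bigr).
$$
Let $E=\int_{|y-y_0|\leq d}|\varphi|^2$. By (\ref{p4}), we have
$\liminf\|U_n\|^2\geq E/2$, $|u_n'|\leq|w^n|$ and $u_n=O(1/n)$. By
Proposition \ref{model}(b), $|\varphi(Y)|^2\leq E/T$ wherever
$\chi'\neq0$. Since $\rho_n\geq1/2$, we obtain
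$$
\limsup_{n\to\infty}\frac{\|(A(\rho_n,a)-\lambda_n)U_n\|}{\|U_n\|}
\leq\frac{4\|\chi'\|_{L^2}}{\sqrt T}
+4\sup_{\operatorname{supp}\chi}|a-\tilde a|\leq\frac\epsilon2.
$$
This proves the lemma.
\end{proof}

We return to the theorem. Starting from $\rho^{(0)}=1$, we apply Lemma
\ref{step} repeatedly with numbers $\epsilon_k\leq2^{-k-1}\varepsilon$.
This gives $\rho^{(k)}\in\mathcal U$, together with vectors $U_k$ and
numbers $\lambda_k$. For fixed $U_k$ and $\lambda_k$, the inequality
\begin{equation}\label{7.5}
\|(A(\rho,a)-\lambda_k)U_k\|<\epsilon_k\|U_k\|,
\end{equation}
in the norm defined by $\rho$, holds for all $\rho$ in some ball
$\|\rho-\rho^{(k)}\|_\infty\leq r_k$. We require in addition that
$\epsilon_j\leq2^{-j}r_k$ for $j>k$.

Then $\rho^{(k)}$ converges in the norm $\|\cdot\|_\Omega$ to a density
$\rho\geq1/2$ with $\|\rho-1\|_\Omega<\varepsilon$. Near any point other
than $x_0$ and $x_1$ the sequence is eventually constant, so $\rho$ is
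smooth there. The functions $\Delta$ of the densities $\rho^{(k)}$ have no
zeros in the open half-plane $\re\lambda>-\eta$, and their limit is not
identically zero. By the Hurwitz theorem, $s(\rho,a)\leq-\eta$. Finally,
$\rho$ satisfies (\ref{7.5}) for every $k$, and Lemma \ref{quasi} gives
the second inequality in (\ref{7.2}).
\end{proof}

\begin{Corollary}\label{cor1}
Let $a\in C[0,1]$, $a\geq0$, $a\not\equiv0$, and suppose that $a$ vanishes
at some point. Let $\Omega$ satisfy (\ref{p2}).

(a) There are densities $\rho$, with $\|\rho-1\|_\Omega$ arbitrarily
small, such that $s(\rho,a)<0$ and $\|e^{tA(\rho,a)}\|=1$ for all
$t\geq0$.

(b) For every sufficiently small $\delta>0$ there are densities $\rho$,
with $\|\rho-1\|_\Omega$ arbitrarily small, such that
$s(\rho,a-\delta)<0$ and $\omega(\rho,a-\delta)\geq\delta$.
\end{Corollary}

\begin{proof}
We first recall why $\omega(1,a)<0$. An eigenvalue of $A(1,a)$ with
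$\re\lambda\geq0$ would have an eigenfunction that vanishes on the open
set $\{a>0\}$, which is impossible. By Proposition \ref{plant}(b) with
$c=0$ and (\ref{free}), the real parts of the eigenvalues tend to
$-\int_0^1a<0$. Thus $s(1,a)<0$, and $\omega(1,a)<0$ by Theorem \ref{pos}.

Since $\|A(1,a-\delta)-A(1,a)\|\leq2\delta$, the bounded perturbation
theorem gives $s(1,a-\delta)\leq\omega(1,a-\delta)<-\eta$ for all
sufficiently small $\eta>0$ and $\delta\geq0$.

If $a$ vanishes at an endpoint, we may assume by reflection that $a(0)=0$,
and we take $x_0=0$. Otherwise we take an interior zero $x_0$; then $a$
has a positive integral on each side of $x_0$. In both cases Theorem
\ref{main} applies to $a-\delta$ for small $\eta>0$ and $\delta\geq0$. For
$\delta=0$ the semigroup is contractive, so its norm equals $1$.
\end{proof}

The assumption that $a$ vanishes somewhere is necessary in (a). If
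$\min a>0$, then the usual multiplier argument gives exponential decay for
every density.

For a concave modulus the ratio $\Omega(h)/h$ is monotone, so either it is
bounded or (\ref{p2}) holds. Theorem \ref{pos}(a) and Corollary \ref{cor1}
therefore give the exact threshold.

\begin{Corollary}\label{cor2}
Let $\Omega$ be a concave modulus. The equality $s(\rho,a)=\omega(\rho,a)$
holds for all densities with $\|\rho\|_\Omega<\infty$ and all dampings $a$
if and only if $\Omega(h)=O(h)$ as $h\to0$.
\end{Corollary}

\section{Miscellaneous; boundary damping and Riesz bases}

1. Consider a string damped at one end, as in \cite{CZ95}:
\begin{equation}\label{8.1}
\rho u_{tt}=u_{xx},\qquad u(0,t)=0,\qquad u_x(1,t)+u_t(1,t)=0.
\end{equation}
The energy space is $\{u\in H^1:u(0)=0\}\times L^2$, with the same norm as
before. The operator $A_b(\rho)(u,f)=(f,u''/\rho)$, defined for
$u\in H^2$, $f\in H^1$ with $u(0)=f(0)=u'(1)+f(1)=0$, has compact
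resolvent and generates a contraction semigroup. For $\rho=1$ its spectrum
is empty, and all solutions vanish for $t\geq2$.

\begin{Theorem}\label{bdry}
Let $\Omega$ satisfy (\ref{p2}). For any $\eta>0$ and $\varepsilon>0$
there is a density $\rho\in C^\infty(0,1]$ with
$\|\rho-1\|_\Omega<\varepsilon$ such that
$$
Sp\,(A_b(\rho))\subset\{\re\lambda\leq-\eta\}\qquad\text{and}\qquad
\|e^{tA_b(\rho)}\|=1\quad\text{for all }t\geq0.
$$
\end{Theorem}

\begin{proof}
The eigenvalues are now the zeros of $\Delta(\lambda)=u'(1)+\lambda u(1)$,
where $u$ is as in (\ref{p1}) with $a=0$. Again $\Delta(0)=1$. If $\rho$
is smooth and $\rho(1)=1$, then the eigenvalue equation is $w_2(1)=0$.

Let $\mathcal U$ consist of the smooth densities with
$\|\rho-1\|_\infty<1/2$ and $\rho(1)=1$ for which no eigenvalue satisfies
$\re\lambda\geq-\eta$. We repeat the proof of Lemma \ref{step} with $a=0$,
$x_0=0$ and a cutoff $\chi$ that vanishes near $x=1$. This time $c$ is the
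trap alone, given by Lemma \ref{trap} with $b=0$, $H=1+\eta$ and
$\ell<\min(d,1/(4H))$.

Case (i) is unchanged. In cases (ii) and (iii), Proposition \ref{plant}(b)
gives $v_2(L)=0$. In case (ii) this contradicts Lemma \ref{trap}(a), and
in case (iii) it is impossible because $v_2$ is an exponential. The
vectors $U_n$ vanish near $x=1$, so they lie in the domain of
$A_b(\rho_n)$, and (\ref{7.4}) follows as before from Lemma
\ref{trap}(b). The density is changed only in an arbitrarily small
neighborhood of $x=0$. The limiting argument at the end of the proof of
Theorem \ref{main} now applies without change.
\end{proof}

2. The results of \cite{DM} on Riesz bases of projections have no analog
for the strings constructed here.

\begin{Corollary}
For the operators $A$ of Corollary \ref{cor1} and Theorem \ref{bdry},
there is no Riesz basis of spectral projections whose dimensions are
uniformly bounded.
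\end{Corollary}

\begin{proof}
Suppose that $(P_k)$ is such a basis, with $\dim P_k\leq N$, and let $s<0$
be an upper bound for the real parts of the eigenvalues of $A$. The
restriction of $e^A$ to the range of $P_k$ has norm at most $\|e^A\|$ and
spectral radius at most $e^s$. Writing it in triangular form in an
orthonormal basis, we see that its $n$-th power has norm at most
$Cn^{N-1}e^{ns}$, where $C$ does not depend on $k$. The Riesz basis
property then gives $\|e^{nA}\|\leq C'n^{N-1}e^{ns}\to0$. This contradicts
$\|e^{nA}\|\geq1$.
\end{proof}

\end{document}
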